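\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rl}{\mathcal{R}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Quasineutral limit, current and anomalous resistivity\\ for viscous two-fluid plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

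\begin{document}
\maketitle

\begin{abstract}
We study the vanishing Debye length limit of the two-fluid Navier--Stokes--Poisson system for large data. Formally the limit is a fluid with one density and two velocities. We prove, in dimensions one to three, that this limit is stable in the energy space when it carries no current, and unstable when its initial current is not zero. For a residual set of initial densities, no limit of finite energy weak solutions can attain a nonzero initial current, and neither can any finite energy solution of the formal limit system. In one dimension we find the exact Sobolev threshold. If well prepared initial densities converge in $H^1$, the formal limit holds on every time interval, for arbitrary currents and with an error estimate. If they are bounded in $H^1$ and converge in every $H^s$ with $s<1$, the limit may solve a different system. This system contains an Ohmic resistivity, absent from the original equations, which is transported by the flow.
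\end{abstract}

\tableofcontents

\section{Introduction and plan of the paper}

\subsection{Introduction}

A viscous unmagnetized plasma is described by two compressible fluids, ions and electrons, which interact through their electrostatic field. We label the species by the sign $\al\in\{+,-\}$ of their charge. On the torus $\T^d=\R^d/\mathbb Z^d$, $d\le3$, the equations are
\begin{equation}\label{NSP}
\begin{aligned}
&\pt\rho_\al+\dive(\rho_\al u_\al)=0,\\
&m_\al\big(\pt(\rho_\al u_\al)+\dive(\rho_\al u_\al\otimes u_\al)\big)+\nabla p_\al(\rho_\al)=L_\al u_\al+\al\rho_\al E,\\
&\la^2\dive E=\rho_+-\rho_-,\qquad E=-\nabla\Phi .
\end{aligned}
\end{equation}
Here $\rho_\al$ is the \emph{number density}, $u_\al$ the \emph{velocity}, $m_\al>0$ the \emph{particle mass} and $p_\al(\rho)=\rho^{\gamma_\al}$ the \emph{pressure}. The viscous operator is
\[
L_\al=\mu_\al\Delta+(\nu_\al-\mu_\al)\nabla\dive,\qquad \mu_\al,\nu_\al>0 .
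\]
We call $q=\rho_+-\rho_-$ the \emph{charge} and $j=\rho_+u_+-\rho_-u_-$ the \emph{current}. The parameter $\la\in(0,1]$ is the \emph{Debye length} divided by the size of the domain, and it is very small in most plasmas. Setting $\la=0$ gives the quasineutral system
\begin{equation}\label{QN}
\begin{aligned}
&\pt r+\dive(rU_+)=0=\pt r+\dive(rU_-),\\
&m_\al\big(\pt(rU_\al)+\dive(rU_\al\otimes U_\al)\big)+\nabla p_\al(r)=L_\al U_\al+\al rF,
\end{aligned}
\end{equation}
in which $F=-\nabla\phi$ is a Lagrange multiplier. The two fluids now share their density, but they need not share their velocity. The current $r(U_+-U_-)$ is only required to be divergence free.

The limit $\la\to0$ has been studied extensively for models with one fluid. We refer to Cordier and Grenier \cite{CG} for the Euler--Poisson system, and to Brenier \cite{Br} for the modulated energy method. For the Navier--Stokes--Poisson system, Ju, Li and Wang \cite{JLW} proved that weak solutions with well prepared data converge to strong incompressible flows. General weak solutions were analyzed by Donatelli and Marcati \cite{DM12}, and capillary models were considered in \cite{BDD,DM15}.

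Much less is known for two fluids. The quasineutral limit of the two-fluid Euler--Poisson system was justified for smooth solutions, locally in time or near an equilibrium, in \cite{JLLJ,JL,PL}. Boundary layers and combined limits for the viscous system are treated in \cite{YL}. At the level of weak solutions, the closest work is that of Alves and Tzavaras \cite{AT}. They use the relative energy to let $\la$ and the electron mass vanish together in the inviscid system, and they obtain the Euler equations with a single velocity. To our knowledge it has remained open whether \eqref{QN} describes the limit of finite energy solutions of \eqref{NSP} when the masses are fixed and a current flows, even for well prepared data. We are not aware of a global result for large currents in one dimension either.

In this paper we show that the answer to the first question is negative, and we settle the second. The difficulty is visible in the relative energy balance, which contains the term
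\[
\int(\rho_+-r)(U_+-U_-)\cdot E\,dx .
\]
The energy controls only $\la E$, so this term loses a factor $\la^{-1}$. Our results show that the loss is real. A divergence free current which crosses a ripple of the density forces the relative velocity to oscillate. For a ripple of amplitude $\delta$ and frequency $N$, viscosity then dissipates energy at a rate of order $\delta^2N^2|j|^2$, whereas the energy of the ripple is only of order $\delta^2$. Thus $H^1$, and not the energy space, is the natural topology for the density.

Several earlier ideas enter the analysis. That an inhomogeneous density gives a viscous electron fluid a resistivity is known in physics, see Andreev, Kivelson and Spivak \cite{AKS}. There the inhomogeneity is imposed from outside, while here it is part of the solution and disappears in the limit. The argument of Section \ref{S-loss} is related to the rugosity effect of \cite{CFS}. The persistence of density oscillations in a viscous gas goes back to Serre \cite{Se}. In one dimension we use the entropy of Kanel' \cite{Ka} and of Bresch and Desjardins \cite{BD}. The device of combining this entropy with the Poisson equation, to bound the charge by $O(\la)$, is taken from \cite{BDD,DM15}. To treat a current, we compare the ion velocity with a field built from the \emph{unknown} ion density. This removes the singular term above, at the price of an error which the entropy controls.

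\subsection{Plan of the paper}

Section 2 contains the definitions and the main results, and Section 3 the notations and some tools. In Section 4 we prove the estimates which are uniform in $\la$. Section 5 shows that rough densities carry no initial current. Sections 6 and 7 prove convergence, respectively without current and in one dimension. In Section 8 we compute the resistivity produced by oscillating densities. The main theorems are assembled in Section 9.

\section{Statement of the problem and Main Results}

We fix $T>0$. We assume $\gamma_\pm>1$ if $d=1$ and $\gamma_\pm>3/2$ if $d=2,3$, and we put $\gamma=\max(\gamma_+,\gamma_-)$. The two initial densities always have the same integral. With $P_\al=p_\al/(\gamma_\al-1)$, the energy and the dissipation are
\begin{gather*}
\En=\int\sum_\al\Big(\frac{m_\al}2\rho_\al|u_\al|^2+P_\al(\rho_\al)\Big)+\frac{\la^2}2|E|^2\,dx,\\
\mathcal D_\al(u)=\int\mu_\al|\nabla u|^2+(\nu_\al-\mu_\al)|\dive u|^2\,dx\ \ge\ \min(\mu_\al,\nu_\al)\|\nabla u\|_{L^2}^2 .
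\end{gather*}

\begin{definition}
A \emph{finite energy weak solution} of \eqref{NSP} consists of nonnegative $\rho_\al\in C_w([0,T];L^{\gamma_\al})$ and of $u_\al\in L^2(0,T;H^1)$ which satisfy \eqref{NSP} and the initial conditions in the sense of distributions, together with
\begin{equation}\label{energy}
\En(t)+\sum_\al\int_0^t\mathcal D_\al(u_\al)\,dt'\le\En(0)\qquad\text{for a.e. }t .
\end{equation}
\end{definition}

Such solutions are produced by the Lions--Feireisl construction \cite{Li,FNP}, in which the Poisson force is a lower order term, see \cite{DFPS}. Our results hold for all of them, however they are obtained. We consider families of data such that
\begin{equation}\tag{\bf ID}\label{ID}
\sup_\la\En^\la(0)<\infty,\qquad \rho^\la_{0,\pm}\rightharpoonup\rho_0\not\equiv0\quad\text{in }L^{\gamma_\pm}.
\end{equation}
We say that $(\rho,u_+,u_-)$ belongs to the \emph{quasineutral energy class} with initial density $\rho_0$ if
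\begin{equation}\label{class}
\begin{gathered}
0\le\rho\in C_w([0,T];L^\gamma),\qquad u_\pm\in L^2_tH^1_x,\qquad\sqrt\rho\,u_\pm\in L^\infty_tL^2_x,\\
\pt\rho+\dive(\rho u_\pm)=0,\qquad\rho(0)=\rho_0 .
\end{gathered}
\end{equation}
These properties are part of any notion of finite energy solution of \eqref{QN}.

\begin{definition}\label{d-rough}
Let $g(y)=\sum_{l=1}^d\sin(2\pi y_l)$ and $s_0=\frac{\gamma-1}{3\gamma+1}$. A nonnegative $\rho_0\in L^\gamma$ is \emph{rough} if there are positive integers $N_k$, numbers $\delta_k\in(0,1]$ and Lipschitz functions $r_k$ such that, as $k\to\infty$,
\begin{equation}\label{rough}
\delta_kN_k^{s_0}\to\infty,\qquad \frac{\|\nabla r_k\|_{L^\infty}}{N_k}+\|\rho_0-r_k-\delta_kg(N_k\cdot)\|_{L^1}=o(\delta_k).
\end{equation}
\end{definition}

\begin{Main}\label{M1}
Let $d\in\{1,2,3\}$.
\begin{itemize}
\item[\bf(i)] For every $c>0$ the rough densities are residual in $\{f\in L^\gamma:f\ge c\}$. For $0<s<s_0$, every smooth positive function is a limit in $C^s$ of rough densities.
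\item[\bf(ii)] Let $\rho_0$ be rough. There are times $\tau_k\to0$ such that, for every element of the class \eqref{class}, the current $j=\rho(u_+-u_-)$ satisfies
\begin{equation}\label{loss}
\lim_{k\to\infty}\frac1{\tau_k}\int_0^{\tau_k}\|j(t)\|_{L^1}\,dt=0 .
\end{equation}
Hence \eqref{QN} has no solution in this class which attains a nonzero initial current, even in the sense of distributions.
\item[\bf(iii)] Let finite energy weak solutions of \eqref{NSP} satisfy \eqref{ID} with $\rho_0$ rough. Every sequence $\la\to0$ has a subsequence along which $j^\la$ converges in $\mathcal D'$, and every such limit satisfies \eqref{loss}.
\end{itemize}
\end{Main}

A density bounded from below admits any divergence free $j_0\in L^2$ as initial current, with finite energy and with $E(0)=0$. So {\bf(iii)} applies to data which do not depend on $\la$ and satisfy all the constraints of \eqref{QN}.

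Next, let $(r,U_\pm,F)$ be a smooth solution of \eqref{QN} on $[0,T]$ with $r>0$, and let $\bar\jmath=r(U_+-U_-)$. The relative energy is
\[
\Rl^\la=\int\sum_\al\Big(\frac{m_\al}2\rho_\al|u_\al-U_\al|^2+P_\al(\rho_\al|r)\Big)+\frac{\la^2}2|E|^2\,dx,
\]
where $f(\rho|r)=f(\rho)-f(r)-f'(r)(\rho-r)$. We call the solution \emph{energy stable} if, for every sequence of finite energy weak solutions with $\la\to0$, the condition $\Rl^\la(0)\to0$ implies $\esssup_t\Rl^\la(t)\to0$.

\begin{Main}\label{M2}
Let $d\in\{1,2,3\}$.
\begin{itemize}
\item[\bf(i)] If $\bar\jmath\equiv0$ on $[0,T]$, the solution is energy stable.
\item[\bf(ii)] If $\bar\jmath(0)\not\equiv0$, it is not. More precisely, let $0<s<s_0$ and $\e>0$. There is $\rho_0>0$ with $\|\rho_0-r(0)\|_{C^s}\le\e$ such that all finite energy weak solutions with the data $\rho_\pm(0)=\rho_0$, $(\rho_\pm u_\pm)(0)=(rU_\pm)(0)$ satisfy
\[
\liminf_{\la\to0}\|j^\la-\bar\jmath\|_{L^\infty_tL^1_x}\ge\|\bar\jmath(0)\|_{L^1}.
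\]
\end{itemize}
\end{Main}

We turn to $d=1$. The current of a solution of \eqref{QN} is then a function $J(t)$ of time alone. We introduce the constants
\begin{gather*}
m=m_++m_-,\qquad\nu=\nu_++\nu_-,\qquad k_+=\frac{\nu_-}\nu,\qquad k_-=-\frac{\nu_+}\nu,\\
\kappa=\sum_\al m_\al k_\al,\qquad\beta=\sum_\al m_\al k_\al^2,\\
a=\frac{\nu_+}{m_+}-\frac{\nu_-}{m_-},\qquad b=\frac{\nu_+\nu_-}\nu\Big(\frac1{m_+}+\frac1{m_-}\Big),
\end{gather*}
the total pressure $p=p_++p_-$, and the functions
\[
V=\frac{\nu_+U_++\nu_-U_-}\nu,\qquad Z=\frac{\px r}{r^2},\qquad G=rp'(r)-\frac{\beta J^2}r .
\]
Then $U_\al=V+k_\al J/r$. By Lemma \ref{l-red} below, \eqref{QN} is the case $\sigma\equiv0$ of the system
\begin{equation}\label{AR}
\begin{aligned}
&\pt r+\px(rV)=0,\\
&mr(\pt V+V\px V)+\kappa(J'+2J\px V)+\px\Big(p(r)+\frac{\beta J^2}r\Big)=\nu\px^2V,\\
&\frac d{dt}\Big(J\int\frac{dx}r\Big)=a\int Z\,\px V\,dx-bJ\int(Z^2+\sigma)\,dx,\\
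&\pt\sigma+V\px\sigma=-\frac2\nu\,G\sigma .
\end{aligned}
\end{equation}
The term $-bJ\int\sigma\,dx$ is an Ohmic friction between the species. We call $\sigma$ the \emph{anomalous resistivity}.

\begin{Main}\label{M3}
Let $d=1$. Let $r_0>0$ and $V_0$ be smooth, let $J_0\in\R$, and put $U_{0,\al}=V_0+k_\al J_0/r_0$. No smallness is assumed.
\begin{itemize}
\item[\bf(i)] System \eqref{QN} has a unique global smooth solution with these data. System \eqref{NSP} has a unique global smooth solution for all smooth data with positive densities. Set
\[
\eta^\la(t)=\sum_\al\big(\|\rho_\al-r\|_{H^1}+\|u_\al-U_\al\|_{L^2}\big)+\la\|E\|_{L^2}.
\]
There are $\eta_*>0$ and $C$, independent of $\la$, such that $\eta^\la(0)\le\eta_*$ implies
\begin{equation}\label{rate}
\sup_{[0,T]}\eta^\la+\sum_\al\|u_\al-U_\al\|_{L^2_tH^1_x}+\frac1\la\|q\|_{L^2_tL^2_x}\le C\big(\eta^\la(0)+\la\big).
\end{equation}
\item[\bf(ii)] Let $\omega\in C^\infty(\T)$. There are $\la_n\to0$ and smooth data for \eqref{NSP} with the following properties. They satisfy $\rho_+(0)=\rho_-(0)$ and $j(0)=J_0$. They are bounded in $W^{1,\infty}$ and converge to $(r_0,U_{0,\pm})$ in $H^s$ and $C^s$ for every $s<1$. The corresponding solutions satisfy
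\[
\rho^{\la_n}_\pm\to r\ \text{ uniformly},\qquad u^{\la_n}_\pm\to V+k_\pm J/r\ \text{ in }C([0,T];L^2),
\]
where $(r,V,J,\sigma)$ solves \eqref{AR} with data $(r_0,V_0,J_0,\omega^2)$. Here $r\in L^\infty_tH^1_x$, $V\in L^\infty_tH^1_x\cap L^2_tH^2_x$, $J$ is Lipschitz, $\sigma$ is continuous, and the last equation of \eqref{AR} holds along the flow of $V$.
\item[\bf(iii)] If $\omega\not\equiv0$, the limit in {\bf(ii)} differs from the solution in {\bf(i)}, unless the current of the latter vanishes on $[0,T]$. Consequently a smooth solution of \eqref{QN} is energy stable if and only if its current vanishes on $[0,T]$.
\end{itemize}
\end{Main}

\begin{remark}
One-dimensional solutions are planar solutions on $\T^d$, so the threshold $H^1$ is sharp for planar flows in every dimension. For non-planar flows with current we prove the failure of the limit, but we do not identify the limit at positive times. We do not claim that $s_0$ is optimal.
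\end{remark}

\section{Notations and mathematical tools}

\subsection{Notations}

\begin{itemize}
\item[a)] Integrals without a domain are taken over $\T^d$, and $\|\cdot\|$ is the norm of $L^2(\T^d)$. The symbol $L^p_tX_x$ stands for $L^p(0,T;X)$. The letters $C,c$ denote positive constants independent of $\la$, unless we say otherwise.
\item[b)] For $d=1$ we put $D_\al=\pt+u_\al\px$ and $z_\al=\px\rho_\al/\rho_\al^2$. For smooth positive solutions of the continuity equation,
\begin{equation}\label{ident}
\frac d{dt}\int\rho_\al f=\int\rho_\al D_\al f,\qquad D_\al\frac1{\rho_\al}=\frac{\px u_\al}{\rho_\al},\qquad D_\al z_\al=-\frac{\px^2u_\al}{\rho_\al}.
\end{equation}
The last identity holds because $D_\al$ commutes with $\rho_\al^{-1}\px$. The momentum equation reads
\begin{equation}\label{mom}
m_\al D_\al u_\al+\rho_\al p_\al'(\rho_\al)z_\al=\nu_\al\frac{\px^2u_\al}{\rho_\al}+\al E .
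\end{equation}
\end{itemize}

\subsection{Mathematical tools}

If $\rho\ge0$, $\int\rho\ge K^{-1}$ and $\|\rho\|_{L^{\gamma_\al}}\le K$, then
\begin{equation}\label{poin}
\|v\|\le C(K)\big(\|\nabla v\|+\|\sqrt\rho\,v\|\big).
\end{equation}
Indeed, the mean $\bar v$ satisfies $|\bar v|\int\rho\le\int\rho|v|+\int\rho|v-\bar v|$, and $H^1$ embeds in the dual of $L^{\gamma_\al}$.

\begin{lemma}\label{l-par}
Let $d=1$ and let $u$ be a smooth solution of $m\rho(\pt u+u\px u)=\nu\px^2u+f$, where $K^{-1}\le\rho\le K$. Assume that $\|u(0)\|_{H^1}$, $\|u\|_{L^2_tH^1_x}$ and $\|f\|_{L^2_tL^2_x}$ are at most $K$. Then
\[
\|u\|_{L^\infty_tH^1_x}+\|u\|_{L^2_tH^2_x}+\|\pt u\|_{L^2_tL^2_x}\le C(K,T).
\]
\end{lemma}

\begin{proof}
Multiplying by $-\px^2u/\rho$ gives
\[
\frac d{dt}\|\px u\|^2+c\|\px^2u\|^2\le C\|f\|^2+C\|u\|_{L^\infty}^2\|\px u\|^2 .
\]
Since $\|u\|_{L^\infty}^2$ is integrable in time, Gronwall's lemma bounds $\px u$ and $\px^2u$. The equation then bounds $\pt u$.
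\end{proof}

\begin{lemma}\label{l-red}
For $d=1$ and smooth functions with $r>0$, system \eqref{QN} is equivalent to \eqref{AR} with $\sigma\equiv0$.
\end{lemma}

\begin{proof}
The two continuity equations are equivalent to $r(U_+-U_-)=J(t)$ together with $\pt r+\px(rV)=0$. Let $D=\pt+V\px$. Inserting $U_\al=V+k_\al J/r$ in the momentum equations, we get
\begin{equation}\label{species}
m_\al\Big(DV+k_\al\frac{J'+2J\px V}r-k_\al^2\frac{J^2Z}r\Big)+rp_\al'(r)Z=\nu_\al\frac{\px^2U_\al}r+\al F .
\end{equation}
Since $\sum\nu_\al k_\al=0$, the sum of these two equations is the second equation of \eqref{AR}.

Now divide \eqref{species} by $m_\al$, integrate in $x$, and subtract the result for $\al=-$ from the one for $\al=+$. The functions $Z/r$ and $rp_\al'(r)Z$ are derivatives, and $k_+-k_-=1$. Moreover
\[
\int\frac{\px^2U_\al}r=\int Z\px V-k_\al J\int Z^2,\qquad\frac d{dt}\int\frac1r=2\int\frac{\px V}r .
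\]
We obtain the third equation of \eqref{AR}, with the extra term $(m_+^{-1}+m_-^{-1})\int F$ on the right. This term vanishes because $F$ is a gradient.

Conversely, given a solution of \eqref{AR} with $\sigma\equiv0$, define $F$ by \eqref{species} with $\al=+$. The same computations show that \eqref{species} holds for $\al=-$ and that $\int F=0$.
\end{proof}

\section{Uniform estimates}

\subsection{Consequences of the energy inequality}

\begin{proposition}\label{p-weak}
Assume \eqref{ID}. Every sequence $\la\to0$ has a subsequence along which
\[
\rho^\la_\pm\to\rho\ \text{ in }C_w([0,T];L^{\gamma_\pm}),\qquad u^\la_\pm\rightharpoonup u_\pm\ \text{ in }L^2_tH^1_x,
\]
and $\rho^\la_\pm u^\la_\pm\to\rho u_\pm$ in $\mathcal D'$. The triple $(\rho,u_+,u_-)$ satisfies \eqref{class}.
\end{proposition}

\begin{proof}
By \eqref{energy} and \eqref{poin}, $\rho_\al^\la$ is bounded in $L^\infty_tL^{\gamma_\al}_x$ and $u^\la_\al$ in $L^2_tH^1_x$. Also $\sqrt{\rho_\al^\la}\,u^\la_\al$ and $\la E^\la$ are bounded in $L^\infty_tL^2_x$. The continuity equation and the Arzel\`a--Ascoli theorem give convergence of the densities in $C_w([0,T];L^{\gamma_\al})$. Their limits agree, because $q^\la=\la\dive(\la E^\la)\to0$.

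Since $L^{\gamma_\al}$ embeds compactly in $H^{-1}$, the densities converge strongly in $C([0,T];H^{-1})$. So we may pass to the limit in $\rho^\la_\al u^\la_\al$. The bound on $\sqrt\rho\,u_\pm$ follows from the weak lower semicontinuity of the kinetic energy as a function of density and momentum.
\end{proof}

\subsection{The entropy estimate in one dimension}

In this subsection $d=1$. We regard \eqref{QN} as the case $\la=0$ of \eqref{NSP}, with $\rho_\pm=r$, $u_\pm=U_\pm$ and $E=F$.

\begin{proposition}\label{p-BD}
Let $0\le\la\le1$, and consider a smooth solution with positive densities. Assume that initially $\int\rho_\al\ge K^{-1}$ and $\En+\sum_\al\int\rho_\al z_\al^2\le K$. Then, as long as the solution exists,
\begin{equation}\label{unif}
C^{-1}\le\rho_\al\le C,\qquad\|\px\rho_\al\|^2+\|u_\al\|^2+\int_0^t\|\px u_\al\|^2\,dt'\le C,
\end{equation}
where $C$ depends on $K$ but not on $\la$ or $t$.
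\end{proposition}

\begin{proof}
Smooth solutions satisfy $\En'=-\sum\nu_\al\|\px u_\al\|^2$. For $\la=0$ we use here that the field does no work, since $J\int F=0$. By \eqref{ident} and \eqref{mom},
\[
D_\al(m_\al u_\al+\nu_\al z_\al)=-\rho_\al p_\al'(\rho_\al)z_\al+\al E .
\]
Let $B=\sum_\al\int\rho_\al(\frac12\nu_\al z_\al^2+m_\al u_\al z_\al)$. We have $\sum\al\rho_\al z_\al=\px\log(\rho_+/\rho_-)$. Hence the Poisson equation gives
\[
B'+\sum_\al\int\rho_\al^2p_\al'(\rho_\al)z_\al^2+\frac1{\la^2}\int(\rho_+-\rho_-)\log\frac{\rho_+}{\rho_-}=\sum_\al m_\al\|\px u_\al\|^2 .
\]
The third term is nonnegative, and it is absent when $\la=0$. Put
\begin{equation}\label{A}
A=4\max_\al\frac{m_\al}{\nu_\al}.
\end{equation}
Then $B+A\En$ is nonincreasing, and it dominates $\frac14\sum\nu_\al\int\rho_\al z_\al^2$. Therefore
\[
\int|\px\log\rho_\al|=\int\rho_\al|z_\al|\le\Big(\int\rho_\al\Big)^{1/2}\Big(\int\rho_\al z_\al^2\Big)^{1/2}\le C .
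\]
As $\rho_\al$ takes its mean value somewhere, it is bounded from above and from below. The other bounds follow.
\end{proof}

\begin{proposition}\label{p-glob}
For smooth data with positive densities, \eqref{NSP} and \eqref{QN} have unique global smooth solutions. For \eqref{QN}, the quantities
\begin{equation}\label{unif2}
\begin{gathered}
\|1/r\|_{L^\infty_{t,x}},\qquad\|r\|_{L^\infty_tH^1_x},\qquad\|J\|_{W^{1,\infty}(0,T)},\\
\|V\|_{L^\infty_tH^1_x\cap L^2_tH^2_x},\qquad\|\pt V\|_{L^2_tL^2_x}
\end{gathered}
\end{equation}
are bounded in terms of $T$, $\|1/r_0\|_{L^\infty}$, $\|r_0\|_{H^1}$, $\|V_0\|_{H^1}$ and $|J_0|$.
\end{proposition}

\begin{proof}
For fixed $\la>0$, \eqref{NSP} consists of two barotropic Navier--Stokes systems coupled by a lower order force. For \eqref{QN} we use \eqref{AR} with $\sigma\equiv0$. Its third equation expresses $J'$ as a smooth function of $(r,V,J)\in H^1\times H^1\times\R$, $r>0$. We thus have a Navier--Stokes system with a lower order force, coupled to an ordinary differential equation. In both cases the usual iteration for a transport equation and a parabolic equation gives a unique local smooth solution, as in \cite{AKM}.

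For \eqref{NSP}, the force $f=-\px p_\al(\rho_\al)+\al\rho_\al E$ is bounded in $L^\infty_tL^2_x$ by \eqref{unif}, with a bound depending on $\la$. So Lemma \ref{l-par} applies. For \eqref{QN}, \eqref{unif} bounds $J=\int r(U_+-U_-)$, and then \eqref{AR} gives $|J'|\le C(1+\|\px V\|)$. Hence
\[
f=-\kappa(J'+2J\px V)-\px\big(p(r)+\beta J^2/r\big)
\]
is bounded in $L^2_tL^2_x$, and Lemma \ref{l-par} gives \eqref{unif2}.

Higher norms are bounded by induction on $k\ge2$. Let $u$ denote the velocities $u_\pm$, or $V$, and let $Y_k$ be the sum of the squared $H^k$ norms of the densities and of $u$. Given the bounds of order $k-1$, the differentiated equations yield
\[
Y_k'+c\|u\|_{H^{k+1}}^2\le C(1+\|u\|_{H^k}^2)(1+Y_k),
\]
where $C$ may depend on $\la$. The factor $\|u\|^2_{H^k}$ is integrable by the preceding step. So no norm blows up in finite time.
\end{proof}

\section{Rough densities and loss of the current}\label{S-loss}

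\subsection{Abundance of rough densities}

\begin{lemma}\label{l-gen}
Statement {\bf(i)} of Main Theorem \ref{M1} holds.
\end{lemma}

\begin{proof}
The set $X=\{f\in L^\gamma:f\ge c\}$ is a complete metric space. Let $O_n$ consist of those $f\in X$ for which there are an integer $N$, a number $\delta\in(0,1]$ and a Lipschitz function $r$ with
\[
\delta N^{s_0}>n,\qquad N^{-1}\|\nabla r\|_{L^\infty}+\|f-r-\delta g(N\cdot)\|_{L^1}<\delta/n .
\]
This set is open. If $r>c$ is smooth and $\delta$ is small, $O_n$ contains $r+\delta g(N\cdot)$ for all large $N$. So $O_n$ is dense. Every element of $\bigcap_nO_n$ is rough.

Now let $r>0$ be smooth, $0<s<s_0$ and $N_k=2^{2^k}$. For small $\e>0$ put
\[
\rho_0=r+\e\sum_{k\ge1}N_k^{-s}g(N_k\cdot).
\]
The series is lacunary, so $\|\rho_0-r\|_{C^s}\le C\e$. Take $\delta_k=\e N_k^{-s}$, and let $r_k$ be $r$ plus the first $k-1$ terms. Then $\|\nabla r_k\|_{L^\infty}\le CN_{k-1}^{1-s}=o(N_k\delta_k)$. The sum of the terms of index larger than $k$ is $O(N_{k+1}^{-s})=o(\delta_k)$. This is \eqref{rough}.
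\end{proof}

\subsection{The current near the initial time}

\begin{proposition}\label{p-loss}
Let $\rho_0$ be rough, and put
\[
\e_k=(\delta_kN_k^{s_0})^{-1/2},\qquad\tau_k=\e_k\delta_k/N_k .
\]
Then \eqref{loss} holds for every element of the class \eqref{class}.
\end{proposition}

\begin{proof}
We take $k$ so large that $\e_k\le1$ and $\tau_k<T$, and we drop the index $k$. Constants may depend on the solution but not on $k$. We set
\[
w=u_+-u_-,\qquad L=(\e\delta)^{-2/(\gamma-1)}\ge1 .
\]
For a.e.\ $t$ we have $w(t)\in H^1$, $\dive(\rho w)(t)=0$ and $\|\sqrt\rho\,w\|\le C$. Also
\begin{equation}\label{tail}
\int\rho\,\one_{\rho>L}\le CL^{1-\gamma}=C(\e\delta)^2,\qquad\int\rho\,\one_{\rho>L}|w|\le C\e\delta .
\end{equation}

\emph{Step 1: the ripple survives up to time $\tau$.}
The functions $\partial_1g,\dots,\partial_dg$ are linearly independent on $(0,1)^d$. Hence there is $\psi\in C_c^\infty((0,1)^d;\R^d)$ whose Jacobian matrix $D\psi$ satisfies $\int g\,D\psi\,dy=I$. We extend $\psi$ periodically. We use the operator norm for matrices and put $K=\sup|D\psi|$.

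Divide $\T^d$ into the cubes $Q$ of the grid $N^{-1}\mathbb Z^d$, and define
\[
M_Q(f)=\frac1{|Q|}\int_Qf(x)\,D\psi(Nx)\,dx .
\]
Then $M_Q(1)=0$ and $M_Q(g(N\cdot))=I$. By \eqref{rough},
\[
\sum_Q|Q|\,|M_Q(\rho_0)-\delta I|=o(\delta).
\]
Testing the continuity equation with the entries of $\one_QD\psi(Nx)$, which are smooth, we get for $t\le\tau$
\[
\sum_Q|Q|\,|M_Q(\rho(t))-M_Q(\rho_0)|\le CN\int_0^t\|\rho u_+\|_{L^1}\,dt'\le C\e\delta .
\]
We call $Q$ \emph{good} at time $t$ if
\[
|M_Q(\rho(t))-\delta I|\le\frac\delta4\qquad\text{and}\qquad K\int_Q\rho\,\one_{\rho>L}\le\frac\delta4|Q| .
\]
Let $S(t)$ be the union of the other cubes. By the last two estimates, \eqref{tail} and Chebyshev's inequality,
\begin{equation}\label{bad}
\sup_{t\le\tau}|S(t)|\le o(1)+C\e\longrightarrow0 .
\end{equation}

\emph{Step 2: the relative velocity is small on good cubes.}
Let $w_Q$ be the mean of $w$ on $Q$. Testing $\dive(\rho w)=0$ with the components of $\one_Q\psi(Nx)$ gives
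\[
|Q|\,M_Q(\rho)\,w_Q=-\int_Q\rho\,D\psi(Nx)(w-w_Q)\,dx .
\]
The modulus of the right hand side is at most
\[
KL\int_Q|w-w_Q|+K\int_Q\rho\,\one_{\rho>L}|w|+K|w_Q|\int_Q\rho\,\one_{\rho>L}.
\]
On a good cube the modulus of the left hand side is at least $\frac34\delta|Q||w_Q|$, and the last term above is at most $\frac14\delta|Q||w_Q|$. We sum over the good cubes. We use \eqref{tail} and the Poincar\'e inequality $\sum_Q\int_Q|w-w_Q|\le CN^{-1}\|\nabla w\|$, and we find
\[
\int_{\T^d\setminus S(t)}|w|\le C\Big(\frac{L}{\delta N}\|\nabla w(t)\|+\e\Big).
\]
The mean of $\|\nabla w\|$ over $(0,\tau)$ is at most $C\tau^{-1/2}$. Since $\frac2{\gamma-1}+\frac32=\frac1{2s_0}$ and $\e\le1$,
\[
\frac L{\delta N\sqrt\tau}\le(\e\delta)^{-1/(2s_0)}N^{-1/2}=(\e\delta N^{s_0})^{-1/(2s_0)}=\e^{1/(2s_0)} .
\]
Therefore
\begin{equation}\label{good}
\frac1\tau\int_0^\tau\!\!\int_{\T^d\setminus S(t)}|w|\,dx\,dt\longrightarrow0 .
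\end{equation}

\emph{Step 3: conclusion.}
For any $\Lambda>0$, the Cauchy--Schwarz inequality on $S(t)\cup\{\rho>\Lambda\}$ gives
\[
\int\rho|w|\le\Lambda\int_{\T^d\setminus S(t)}|w|+C\big(|S(t)|^{1-1/\gamma}+\Lambda^{1-\gamma}\big)^{1/2}.
\]
We average over $(0,\tau)$ and let $k\to\infty$, using \eqref{bad} and \eqref{good}. Then we let $\Lambda\to\infty$.
\end{proof}

\section{Convergence in the absence of current}

\begin{proposition}\label{p-zero}
A smooth solution of \eqref{QN} with $r>0$ and $U_+=U_-=U$ is energy stable.
\end{proposition}

\begin{proof}
Assume $\Rl(0)\to0$, where we drop the index $\la$. Then the energies are bounded and the masses are bounded from below. We follow the relative energy computation of \cite{FJN}. Test each momentum equation with $U$ and each continuity equation with $\frac12m_\al|U|^2-P_\al'(r)$. Combine the results with \eqref{energy} and use \eqref{QN}. For a.e.\ $t$ this gives
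\[
\Rl(t)+\sum_\al\int_0^t\mathcal D_\al(u_\al-U)\le\Rl(0)+\int_0^t(I_1+I_2+I_3+I_4),
\]
where
\begin{align*}
I_1&=-\sum_\al\int m_\al\rho_\al(u_\al-U)\otimes(u_\al-U):\nabla U+p_\al(\rho_\al|r)\dive U,\\
I_2&=\sum_\al\int\frac{\rho_\al-r}r\,L_\al U\cdot(U-u_\al),\\
I_3&=-\int qE\cdot U,\qquad I_4=\int F\cdot(qU-j).
\end{align*}
Clearly $|I_1|\le C\Rl$. In $I_2$, the region $\rho_\al\ge r/2$ contributes at most $C\Rl$, because $|\rho_\al-r|^2/\rho_\al\le CP_\al(\rho_\al|r)$ there. The region $\rho_\al<r/2$ has measure at most $C\Rl$. By \eqref{poin} its contribution is at most
\[
C\Rl^{1/2}\|u_\al-U\|\le\tfrac12\mathcal D_\al(u_\al-U)+C\Rl .
\]
Since $qE=\la^2\dive(E\otimes E-\frac12|E|^2I)$, we have $|I_3|\le C\Rl$. Finally $F=-\nabla\phi$ and $\pt q+\dive j=0$, so
\[
\int_0^tI_4=\int_0^t\!\!\int q\,(F\cdot U-\pt\phi)+\Big[\int q\phi\Big]_0^t .
\]
This is $O(\la)$, because $\|q\|_{H^{-1}}\le\la\|\la E\|$. Gronwall's lemma gives $\Rl(t)\le C(\Rl(0)+\la)$.
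\end{proof}

\section{Convergence with a current in one dimension}

Let $d=1$, and let $(r,U_\pm,F)$ be a smooth solution of \eqref{QN} with current $J$. Constants may depend on this solution and on $T$.

\begin{proposition}\label{p-rate}
There is $\eta_*>0$ such that \eqref{rate} holds for all smooth solutions of \eqref{NSP} with $\eta^\la(0)\le\eta_*$.
\end{proposition}

\begin{proof}
If $\eta_*$ is small, the initial densities are at least $\frac12\min r_0$, and \eqref{unif} holds uniformly. Put $J_+=J$ and $J_-=0$, and define
\begin{gather*}
\xi_\al=\frac1{\rho_\al}-\frac1r,\qquad y_\al=z_\al-Z=-\px\xi_\al,\\
v_\al=u_\al-U_\al-J_\al\xi_\al,\qquad e=E-F .
\end{gather*}
Thus $u_+$ is compared with $U_-+J/\rho_+$, rather than with $U_+=U_-+J/r$. This choice gives the identity
\begin{equation}\label{key}
\rho_+v_+-\rho_-v_-=j-J-qU_- .
\end{equation}
We also have $\px(u_\al-U_\al)=\px v_\al-J_\al y_\al$. Let
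\[
\Nn^2=\sum_\al\big(\|v_\al\|^2+\|\xi_\al\|^2+\|y_\al\|^2\big)+\la^2\|e\|^2+\la^2 .
\]
By \eqref{unif}, $\Nn$ is comparable to $\eta^\la+\la$.

\emph{Step 1: the equations for the differences.}
We omit $\al$ as an index, except in $J_\al$. So in this step and in the next two, $m,\nu,p$ stand for $m_\al,\nu_\al,p_\al$. We use \eqref{ident} and \eqref{mom} for both solutions, together with $D=(\pt+U\px)+(u-U)\px$. This gives
\begin{align*}
D\xi&=\frac{\px(u-U)}\rho+\xi\,\px U+(u-U)Z,\\
Dy&=-\frac{\px^2(u-U)}\rho+R_1,\\
mDv&=\nu\frac{\px^2(u-U)}\rho+\al e+R_2,
\end{align*}
where
\begin{align*}
R_1&=-\xi\,\px^2U-(u-U)\px Z,\\
R_2&=\nu\xi\,\px^2U-\rho p'(\rho)y-\big(\rho p'(\rho)-rp'(r)\big)Z\\
&\qquad-m(u-U)\px U-m\big(J_\al'\xi+J_\al D\xi\big).
\end{align*}
By \eqref{unif},
\begin{equation}\label{rem}
\|D\xi\|+\|R_1\|+\|R_2\|\le C(\Nn+\|\px v\|).
\end{equation}
We write $\Theta=C\Nn(\Nn+\sum_\al\|\px v_\al\|)$ for the error terms.

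\emph{Step 2: the energy.}
By \eqref{ident} and \eqref{rem},
\[
\frac d{dt}\int\frac m2\rho v^2\le-\nu\|\px v\|^2+\al\int\rho ve+\Theta .
\]
We have $\int e=0$, $\la^2\pt E=-j+\int j$ and $q=\la^2\px E$. Hence \eqref{key} gives
\begin{align*}
\sum_\al\al\int\rho_\al v_\al e&=-\la^2\int e\,(\pt E+U_-\px E)\\
&=-\frac{\la^2}2\frac d{dt}\|e\|^2+\la^2\int\Big(\frac{e^2}2\px U_--e\,(\pt F+U_-\px F)\Big).
\end{align*}
The last term is bounded by $C\Nn^2$. So
\begin{equation}\label{E1}
\frac d{dt}\Big(\sum_\al\int\frac{m_\al}2\rho_\al v_\al^2+\frac{\la^2}2\|e\|^2\Big)+\sum_\al\nu_\al\|\px v_\al\|^2\le\Theta .
\end{equation}

\emph{Step 3: the entropy.}
The second derivatives cancel in $\nu Dy+mDv$. Therefore
\begin{align*}
\frac d{dt}\int\rho\Big(\frac\nu2y^2+mvy+\frac{\xi^2}2\Big)&=\int\rho\big(y(\nu Dy+mDv)+mvDy+\xi D\xi\big)\\
&\le\al\int\rho ye+m\|\px v\|^2+\Theta .
\end{align*}
Now $\sum\al\rho_\al y_\al=\px\log(\rho_+/\rho_-)-qZ$. By the Poisson equation and \eqref{unif},
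\begin{align*}
\sum_\al\al\int\rho_\al y_\al e&=-\int\Big(\frac q{\la^2}-\px F\Big)\log\frac{\rho_+}{\rho_-}-\int qZe\\
&\le-\frac{2c}{\la^2}\|q\|^2+C\|q\|(1+\|e\|)\le-\frac c{\la^2}\|q\|^2+C\Nn^2 .
\end{align*}
Thus
\begin{equation}\label{E2}
\begin{split}
\frac d{dt}\sum_\al\int\rho_\al\Big(\frac{\nu_\al}2y_\al^2&+m_\al v_\al y_\al+\frac{\xi_\al^2}2\Big)+\frac c{\la^2}\|q\|^2\\
&\le\sum_\al m_\al\|\px v_\al\|^2+\Theta .
\end{split}
\end{equation}

\emph{Step 4: conclusion.}
Let $\mathcal H$ be the sum of $\la^2$, of the functional in \eqref{E2}, and of $A$ times the functional in \eqref{E1}, with $A$ as in \eqref{A}. Since $|m_\al v_\al y_\al|\le\frac14\nu_\al y_\al^2+m_\al^2v_\al^2/\nu_\al$, the quantity $\mathcal H$ is comparable to $\Nn^2$. Moreover $A\nu_\al-m_\al\ge3m_\al$. By Young's inequality,
\[
\mathcal H'+c\Big(\sum_\al\|\px v_\al\|^2+\frac{\|q\|^2}{\la^2}\Big)\le C\mathcal H .
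\]
Gronwall's lemma gives \eqref{rate}.
\end{proof}

\section{Density oscillations and anomalous resistivity}

Let $r_0,V_0,J_0,\omega$ be as in Main Theorem \ref{M3}. For large $n$ define $r_0^n$ by
\begin{equation}\label{data}
\frac1{r_0^n}=\frac1{r_0}+\frac{\sqrt2\,\omega(x)}{2\pi n}\cos(2\pi nx).
\end{equation}
Then, uniformly in $x$,
\begin{equation}\label{Z0}
Z_0^n=Z_0+\sqrt2\,\omega(x)\sin(2\pi nx)+O(1/n).
\end{equation}
Let $(r^n,V^n,J^n)$ be the smooth solution of \eqref{QN} with data $(r_0^n,V_0,J_0)$.

\begin{proposition}\label{p-hom}
Along a subsequence, $(r^n,V^n,J^n)$ converges uniformly on $[0,T]\times\T$ to some $(r,V,J)$. There is a continuous $\sigma\ge0$ such that $(r,V,J,\sigma)$ solves \eqref{AR} with data $(r_0,V_0,J_0,\omega^2)$. If $\omega\not\equiv0$, then $\int\sigma(t)\,dx>0$ for every $t$.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.}
The bounds \eqref{unif2} are uniform in $n$, and $\pt r^n$ is bounded in $L^\infty_tL^2_x$. By the Aubin--Lions lemma \cite{Si}, along a subsequence $r^n,V^n,J^n$ converge uniformly and
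\begin{equation}\label{conv}
\px V^n\to\px V\ \text{ in }L^2(0,T;C(\T)),\qquad(J^n)'\overset*\rightharpoonup J'\ \text{ in }L^\infty(0,T).
\end{equation}
Also $Z^n(t)\rightharpoonup Z(t)$ in $L^2$ for every $t$, and $G^n\to G$ uniformly. We can pass to the limit in the first two equations of \eqref{AR}. We can do so in every term of the third as well, except for $\int|Z^n|^2$.

Let $X^n(t,y)$ and $X(t,y)$ be the flows of $V^n$ and $V$. Since $V\in L^2_tW^{1,\infty}_x$, Gronwall's lemma shows that $X^n\to X$ uniformly. The Jacobians $\partial_yX^n=r_0^n/r^n(t,X^n)$ converge uniformly to $\partial_yX$.

\emph{Step 2: the density gradient along the flow.}
Let $D=\pt+V^n\px$ and $W^n=\nu Z^n+mV^n$. By \eqref{ident} and the second equation of \eqref{AR},
\[
DW^n+\frac{G^n}\nu W^n=f^n,\qquad f^n=\frac m\nu G^nV^n-\kappa\,\frac{(J^n)'+2J^n\px V^n}{r^n}.
\]
Put
\[
\Gamma^n(t,y)=\exp\Big(-\frac1\nu\int_0^tG^n(t',X^n(t',y))\,dt'\Big).
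\]
Integrating along the flow, we obtain
\begin{equation}\label{Zn}
Z^n(t,X^n(t,y))=\Gamma^n(t,y)Z_0^n(y)+H^n(t,y),
\end{equation}
where
\[
\nu H^n=m\Gamma^nV_0-mV^n(t,X^n)+\Gamma^n\int_0^t\frac{f^n(t',X^n(t',y))}{\Gamma^n(t',y)}\,dt' .
\]
The functions $\Gamma^n$ converge uniformly to a continuous $\Gamma>0$.

We claim that $H^n$ also converges uniformly, to some continuous $H$. For the term containing $\px V^n$, this follows from \eqref{conv} and from $\px V\in L^2_tC^{1/2}_x$. The term containing $(J^n)'$ has the form $\int_0^t(J^n)'\varphi^n(t',y)\,dt'$, where $\varphi^n$ converges uniformly to a continuous $\varphi$. The functions $\one_{[0,t]}\varphi(\cdot,y)$ form a compact subset of $L^1(0,T)$ as $(t,y)$ varies. So the weak convergence in \eqref{conv} gives convergence uniformly in $(t,y)$. The other terms converge uniformly by Step 1.

\emph{Step 3: the defect.}
Let $Y=\Gamma Z_0+H$. By \eqref{Z0} and \eqref{Zn},
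\[
Z^n(t,X^n(t,y))=Y(t,y)+\sqrt2\,\Gamma(t,y)\,\omega(y)\sin(2\pi ny)+o(1)
\]
uniformly. We change variables by $x=X^n(t,y)$ and apply the Riemann--Lebesgue lemma. Testing against continuous functions shows that $Z(t,X(t,y))=Y(t,y)$. In the same way, for every $t$,
\[
\int|Z^n|^2\,dx\longrightarrow\int(Y^2+\Gamma^2\omega^2)\,\partial_yX\,dy=\int(Z^2+\sigma)\,dx,
\]
where $\sigma$ is defined by
\[
\sigma(t,X(t,y))=\Gamma(t,y)^2\,\omega(y)^2 .
\]
Dominated convergence gives the third equation of \eqref{AR}. The formula for $\sigma$ is the fourth equation, integrated along the flow. It also proves the last assertion.
\end{proof}

\begin{remark}
Take $r_0\equiv1$, let $V_0$ and $\omega\ne0$ be constant, and let $J_0\ne0$. The solution of \eqref{QN} with these data is constant. On the other hand $r^n$ and $V^n$ have period $1/n$, so their limits do not depend on $x$. Then $r\equiv1$ and
\[
J'=-b\sigma J,\qquad\sigma'=-\frac2\nu\big(p'(1)-\beta J^2\big)\sigma .
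\]
The current $|J|$ decreases strictly. If $\beta J_0^2>p'(1)$, then $\sigma$ grows as long as $\beta J^2>p'(1)$. So $\beta J^2$ reaches the value $p'(1)$ in finite time, however small $\omega$ is.
\end{remark}

\section{Proof of the Main Theorems}

\subsection{Proof of Main Theorem \ref{M1}}

\begin{itemize}
\item[\bf(i)] This is Lemma \ref{l-gen}.
\item[\bf(ii)] Proposition \ref{p-loss} gives \eqref{loss}. If $j(t)\to j_0$ in $\mathcal D'$ as $t\to0$, the means of $j$ over $(0,\tau_k)$ converge to $j_0$ in $\mathcal D'$. By \eqref{loss} they converge to zero in $L^1$. Hence $j_0=0$.
\item[\bf(iii)] Combine {\bf(ii)} with Proposition \ref{p-weak}.
\end{itemize}

\subsection{Proof of Main Theorem \ref{M2}}

\begin{itemize}
\item[\bf(i)] This is Proposition \ref{p-zero}.
\item[\bf(ii)] Choose a rough $\rho_0>0$ with $\|\rho_0-r(0)\|_{C^s}\le\e$, by Lemma \ref{l-gen}. The data satisfy \eqref{ID}. Take a sequence $\la\to0$ which realizes the lower limit, and let $j$ be a limit of $j^\la$ along a subsequence. By lower semicontinuity and \eqref{loss},
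\[
\liminf_{\la\to0}\|j^\la-\bar\jmath\|_{L^\infty_tL^1_x}\ge\lim_{k\to\infty}\frac1{\tau_k}\int_0^{\tau_k}\|j-\bar\jmath\|_{L^1}\,dt=\|\bar\jmath(0)\|_{L^1}.
\]
For small $\e$ we have $\Rl^\la(0)\le C\e^2$, while $\|j^\la-\bar\jmath\|_{L^1}\le C(\sqrt{\Rl^\la}+\Rl^\la)$. Taking $\e=1/n$ and then $\la_n$ small, we see that the solution is not energy stable.
\end{itemize}

\subsection{Proof of Main Theorem \ref{M3}}

\begin{itemize}
\item[\bf(i)] This follows from Propositions \ref{p-glob} and \ref{p-rate}.
\item[\bf(ii)] With $r_0^n$ as in \eqref{data}, we give \eqref{NSP} the data
\[
\rho_\pm(0)=r_0^n,\qquad u_\pm(0)=V_0+k_\pm J_0/r_0^n .
\]
They have current $J_0$, they are bounded in $W^{1,\infty}$, and they converge uniformly. By interpolation they converge in $H^s$ and $C^s$ for $s<1$. Apply {\bf(i)} with $(r^n,V^n,J^n)$ as the reference solution. Then $\eta^\la(0)=0$, so $\sup_{[0,T]}\eta^\la\le C_n\la$. Choose $\la_n\le1/n$ with $C_n\la_n\le1/n$, and conclude by Proposition \ref{p-hom}.
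\item[\bf(iii)] Suppose that the limit in {\bf(ii)} is the smooth solution of \eqref{QN}. Then the third equation of \eqref{AR} holds both with and without $\sigma$, so $J\int\sigma\,dx\equiv0$. Since $\int\sigma\,dx>0$, we get $J\equiv0$. The data in {\bf(ii)} satisfy $\Rl^{\la_n}(0)\to0$. Hence a smooth solution with $J\not\equiv0$ is not energy stable. The converse is Main Theorem \ref{M2}\,{\bf(i)}. \qed
\end{itemize}

\end{document}
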